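# Strategic Round-Robin Is PSPACE-Complete for Three Additive Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** In sequential allocation, agents take turns picking indivisible items. For two agents with additive utilities, a subgame perfect equilibrium can be computed in linear time. The complexity for any larger fixed number of agents has been open. We prove that the problem is PSPACE-complete for every fixed number of agents at least three, even under the round-robin order and with strict rankings. We also determine the approximability of optimal manipulation by one agent against sincere opponents. Telling the truth is known to give half of the optimum, and we show that every larger constant factor is NP-hard to achieve.

## 1. Introduction

There are $m$ items and a sequence of $m$ turns. At each turn a specified agent takes one remaining item. In *round-robin* with $N$ agents the sequence is $1,\dots,N,1,\dots,N,\dots$. Utilities are additive, nonnegative and written in binary. How hard is it to pick well?

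### Previous results

**One strategic agent.** Suppose that all agents but one are *sincere*: they always take their favourite remaining item. Finding the remaining agent's best response is NP-hard (Aziz, Bouveret, Lang and Mackenzie [2]). Xiao and Ling [14] and, independently, Flammini and Gilbert [5] showed that it takes polynomial time for every fixed number of agents. Both papers also show that sincere picking earns at least half of the optimum. They do not determine whether another algorithm achieves a better factor.

**All agents strategic.** The procedure is now a game of perfect information, the standard model of a sports draft [3]. Its natural solution concept is subgame perfect equilibrium (SPE).

- Kohler and Chandrasekaran [8] solved the two-agent alternating game in 1971.
- Kalinowski, Narodytska, Walsh and Xia [7] gave a linear-time algorithm for two agents and any sequence. They proved PSPACE-hardness when the number of agents is unbounded.
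- Walsh [13, Challenge 5] lists the case of a fixed number of agents as open.
- In September 2026, Goldberg, Hollender and Tyrovolas [6] proved PSPACE-hardness for two *submodular* agents and NP-hardness for eleven *OXS* agents. Both classes strictly contain the additive one. They report that the case of a constant number of additive agents remains open.

### New results

Throughout, an SPE is in pure strategies, which may depend on the whole history.

**Theorem 1.** *Fix $N\ge3$. Given a round-robin instance with $N$ additive agents and a number $\tau$, it is PSPACE-complete to decide whether some SPE gives agent 2 utility at least $\tau$. Hardness holds even when*

1. *each agent gives distinct positive values to the items, and*
2. *either every SPE gives agent 2 at least $\tau$, or none does.*

In particular, computing any one equilibrium allocation is PSPACE-hard. To our knowledge, not even NP-hardness was known for a fixed number of additive agents, for any picking sequence. Together with the two-agent algorithm, Theorem 1 classifies the problem for every $N$. It also shows that the Xiao–Ling algorithm has no analogue for strategic opponents unless P = PSPACE.

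Our second theorem shows that truth-telling achieves the best constant factor available to an efficient manipulator.

**Theorem 2.** *For every $\varepsilon>0$, it is NP-hard to find a response to sincere opponents that earns at least $\frac12+\varepsilon$ times the optimum. Here the number of agents and the picking sequence are part of the input. The result holds for utilities in $\{0,1\}$, and also for distinct positive utilities.*

Sections 2–5 prove Theorem 1. Section 6, which is independent of them, proves Theorem 2.

### The idea behind Theorem 1

All agents but one are *rivals*, who agree on the values of a pool of items. Agent 1 also values certain *baits*. Taking a bait costs him a turn in the pool, which benefits every other rival. The cost is an alternating sum of the remaining pool values.

We arrange that the last bait is worth this cost exactly when the earlier picks encode a feasible knapsack packing. The remaining agent, the *timekeeper*, is forced to remove one bait per round, which leaves just enough time to build such a packing. The rivals therefore cooperate in keeping the packing feasible and compete over its contents. This competition is PSPACE-hard.

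## 2. A packing game

Fix $k=N-1\ge2$. A *packing game* consists of nonnegative integer weights $w_1,\dots,w_n$ and a nonnegative integer capacity $c$, where $n=kK$ and $K\geq 1$. Index $i$ is *owned* by the player $X\in\{1,\dots,k\}$ with $X\equiv i\pmod k$. We require $w_i=0$ unless the owner is 1 or 2.

For $i=1,\dots,n$ in order, the owner of $i$ chooses $x_i\in\{0,1\}$ subject to $\sum_{j\le i}w_jx_j\le c$. Player 2 maximizes, and player 1 minimizes, the *score*
$$S(x)=\sum_{i\text{ owned by }2}w_ix_i .$$
The other players' choices have no effect. Let $\mathrm{val}$ be the minimax score. This is a fixed-order relative of the subset sum game against a hostile adversary, studied by Pieterse and Woeginger [9].

**Lemma 1.** *Given a packing game and an integer $W$, deciding whether $\mathrm{val}>W$ is PSPACE-hard.*

*Proof.* Deciding the truth of a quantified 3-CNF formula is PSPACE-complete [12]. We first apply the textbook encoding into subset sum. Making a literal true contributes the number whose $j$-th decimal digit is 1 if the literal occurs in clause $j$, and 0 otherwise. For each clause, append two innermost existential variables, each of which contributes 1 in that clause's digit when true. The formula is true if and only if the existential player can force the total $33\cdots3$.

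Subtract each variable's smaller contribution and rename its two values. This gives an equivalent statement
$$Q_1y_1\cdots Q_\ell y_\ell:\quad \sum_i a_iy_i=A,$$
with $y_i\in\{0,1\}$ and integers $a_i\ge0$. Put $W=\sum_i a_i$. We may assume $0\le A\le W$, since otherwise the statement is false and can be replaced by $\exists y:2y=1$.

Put $\rho=2W+1$ and $c=A+\rho$. List the weights $a_1,\dots,a_\ell$, giving the existential ones to player 1 and the universal ones to player 2. Append three weights $\rho+1,\ \rho,\ \rho-W$, owned by players $2,1,2$ respectively. Insert zero weights to make ownership cyclic and the length a multiple of $k$.

The capacity never restricts the choice of the $y_i$. After they are chosen, the unused capacity is
$$r=\rho+A-\sum_i a_iy_i\in[\rho-W,\rho+W].$$
No two of the three appended weights fit together, because $2\rho-W>\rho+W$.

- If $r>\rho$, player 2 can pack the first, and the score exceeds $W$.
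- If $r<\rho$, only the third fits. Player 2 can pack it, and the score exceeds $W$.
- If $r=\rho$, the first does not fit. Player 1 can pack the second, and the score is at most $W$.

Hence $\mathrm{val}>W$ exactly when the formula is false. PSPACE is closed under complement. ∎

## 3. The round-robin instance

Take a packing game. Agents $1,\dots,k$ are the *rivals*. Agent $k+1$, denoted $D$, is the *timekeeper*. Define
$$V_{n+1}=\sum_jw_j+c+k^2,\qquad V_i=30k\,V_{i+1}\quad(1\le i\le n),$$
$$\theta_t=\tfrac12V_{kt}\quad(1\le t\le K),\qquad \theta_{K+1}=c+k-\tfrac12 .$$

The items, and a value function $v$ on them, are as follows.

- **Groups** $G_1,\dots,G_n$. Group $G_i$ has $k$ *high* items of value $V_i+w_i$, followed by one *low* item of value $V_i$.
- **The tail**: $k$ items of values $k,k-1,\dots,1$.
- **Junk** items of value 0.
- **Baits** $s_1,\dots,s_{K+1}$ of value 0.

We call the order just given the *list order*. The groups and the tail form the *pool*. Let $p$ be the total number of pool items and baits. We include enough junk that the game lasts exactly $4p$ rounds, so $m=4p(k+1)$.

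With $M=2^{K+1}$, the *base utilities* are:

| | pool item $g$ | junk | bait $s_t$ |
|---|---|---|---|
| agent 1 | $v(g)$ | $0$ | $\theta_t$ |
| agents $2,\dots,k$ | $v(g)$ | $0$ | $0$ |
| $D$ | $0$ | $M$ | $M+2^{K+1-t}$ |

To get the *true utilities*, perturb the $j$-th item of the list. Each rival adds $(m+1-j)/(4m^2)$ to its utility, and $D$ adds $j/(4m^2)$. Each agent's values are then distinct and positive. Multiplying by $4m^2$ makes them integers of polynomial bit length, and the construction takes polynomial time.

Base utilities are multiples of $\frac12$, and each agent's perturbations total at most $\frac14$. A deviation that raises base utility therefore raises true utility. So **every SPE for the true utilities is also an SPE for the base utilities.**

We need one estimate. For $1\le i\le n$, let $P_i$ be the total value of the pool items after $G_i$. Then
$$P_i+\sum_jw_j+\sum_{t:\,kt>i}\theta_t\;\le\;(k+2)\sum_{j=i+1}^{n+1}V_j\;<\;\frac{k+2}{30k-1}V_i\;<\;\frac{V_i}{10}.\tag{1}$$
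In particular, $v$ is nonincreasing along the list, and $\theta_1>\dots>\theta_{K+1}$. On the non-bait items, the true utilities of the rivals strictly decrease along the list, and those of $D$ strictly increase.

## 4. Bounds that hold after arbitrary play

Fix any SPE for the true utilities. A *history* is any sequence of picks from the start of the game, whether or not it follows the SPE. It lies in round $t$ if the next pick belongs to round $t$.

**Lemma 2.** *Suppose no bait remains, and let $g_1,g_2,\dots$ be the remaining items in list order. In the equilibrium continuation, $g_j$ is taken at the $j$-th remaining rival turn.*

*Proof.* We use true utilities and induct on the number of remaining items.

Suppose $D$ moves and has $d$ turns left. By induction, after this move he receives the last $d-1$ of the other items. So he obtains his unique best bundle, the last $d$ items, exactly when he now takes one of them. He does so, and the claim follows.

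Suppose a rival moves and has $e$ turns left. By induction, taking $g_1$ gives him
$$g_1,\ g_{k+1},\ \dots,\ g_{(e-1)k+1}.$$
Suppose he takes $g_j$ with $j>1$ instead. Let $q\le e-1$ be largest with $qk<j$. By induction he receives
$$g_k,\ g_{2k},\dots,g_{qk},\quad g_j,\quad g_{(q+1)k+1},\dots,g_{(e-1)k+1},$$
where either outer run may be empty. Term by term, these items are no earlier in the list than those of the first bundle, and the first term is strictly later. So he takes $g_1$. ∎

From now on, "utility" means base utility.

**Lemma 3.** *Let $h$ be a history in the first $2p$ rounds. In the equilibrium continuation from $h$, agent $D$ takes no pool item. If $D$ moves at $h$ and a bait remains, then he receives, now or later, the remaining bait of smallest index.*

*Proof.* Consider the following strategy for $D$: take the bait of smallest index while any bait remains, and then follow the SPE. All baits are gone by the end of round $3p$, when at least $p$ rival turns remain. By Lemma 2 the rivals take all remaining pool items. So this strategy gives $D$ no pool item. If he moves at $h$, it also gives him the stated bait.

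The number of items $D$ receives is fixed, and the bonuses $2^{K+1-t}$ sum to less than $M$. So any continuation giving him a pool item is worse for him than this strategy. Each bonus exceeds the sum of all later bonuses, so any continuation in which he misses the stated bait is also worse. ∎

### Shares

At a history $h$, let $r_1\ge r_2\ge\cdots$ be the values of the remaining pool items, followed by infinitely many zeros. Cut this sequence into consecutive *blocks* of $k$ entries. If $X$ is the $j$-th rival to move from $h$, where $1\le j\le k$, his *share* is
$$\sigma_X(h)=r_j+r_{j+k}+r_{j+2k}+\cdots.$$
The shares sum to the value of the remaining pool. Also define
$$\Phi(h)=\sum_{a\ge0}(r_{ak+1}-r_{ak+k}),$$
the sum over all blocks of the first entry minus the last.

Suppose rival $X$ moves at $h$ and takes $g$, leading to $h'$. He is then the $k$-th rival to move. Define the *loss* of the move as $\sigma_X(h)-v(g)-\sigma_X(h')$. Directly from the definitions,
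$$\text{loss}=\begin{cases}\Phi(h)&\text{if $g$ is not in the pool},\\[2pt] \displaystyle\sum_{a<q}(r_{ak+1}-r_{ak+k})+(r_{qk+1}-r_j)&\text{if $g$ is entry $j$, with } qk<j\le qk+k.\end{cases}\tag{2}$$
The loss is always nonnegative, and it is zero for $j=1$.

Let $U_X(h)$ be the utility of the items that rival $X$ receives from $h$ onward in equilibrium. Let $b(h)$ be the part of $U_1(h)$ that comes from baits.

**Lemma 4.** *For every history $h$ in the first $p$ rounds and every rival $X$,*
$$\sigma_X(h)\le U_X(h)\le\sigma_X(h)+b(h).$$

*Proof.* The lower bound is the usual greedy guarantee. Suppose $X$ always takes a most valuable pool item while the others follow the SPE. The pool is empty by the end of round $2p$, and by Lemma 3 agent $D$ takes none of it. Before the $j$-th rival turn from $h$, at most $j-1$ further pool items have gone. If that turn belongs to $X$, he gets value at least $r_j$. Thus $U_X(h)\ge\sigma_X(h)$.

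On the other hand, $\sum_YU_Y(h)\le\sum_Y\sigma_Y(h)+b(h)$, where the sums run over the rivals. Subtracting the lower bounds for $Y\ne X$ gives the upper bound. ∎

All histories to which we apply Lemma 4 lie in the first $K+2\le p$ rounds.

A group is *untouched* if all its items remain. If exactly one item of $G_j$ has been taken, set $x_j=1$ if that item was high and $x_j=0$ if it was low.

**Lemma 5.**

(a) *If $G_i$ is untouched, then $\Phi\ge0.9V_i$.*

(b) *Suppose the pool has lost exactly one item from each of $G_1,\dots,G_i$ and nothing else. Then $\Phi\le\sum_jw_j+P_i$. If $i=n$, then $\Phi=\sum_jw_jx_j+k-1$.*

*Proof.* (a) Since $k$ does not divide $k+1$, some block contains both an entry from $G_i$ and an entry from outside it. By (1), the former lies in $[V_i,1.1V_i]$. The latter is either at least $30kV_i$ or less than $0.1V_i$.

(b) For $j\le i$, the remainder of $G_j$ is one block. It contributes $w_j$ if the low item remains and 0 otherwise, that is, $w_jx_j$. The other blocks contribute at most $P_i$. If $i=n$, the only other nonzero block is the tail, which contributes $k-1$. ∎

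## 5. Every equilibrium plays the packing game

Call a history *on time* if, at each of his turns so far, $D$ took the remaining bait of smallest index. At an on-time history in round $t$, the baits $s_1,\dots,s_{t-1}$ are gone. So $t\le K+2$, and $t\le K+1$ if a bait remains.

Number the rivals' picks $1,2,\dots$ in time order. For $i\le n$, pick $i$ is made by the owner of index $i$. Call a history *spoiled* if those of picks $1,\dots,n$ that have been made include one of the following:

- an item outside the groups;
- two items of the same group;
- high items whose groups have total weight greater than $c$.

Every extension of a spoiled history is spoiled.

**Lemma 6.** *Let $h$ be an on-time history at which a rival $X$ moves. Suppose that $h$ lies in the first $K$ rounds or is spoiled. Then every remaining bait is worth strictly less than $\Phi(h)$ to $X$.*

*Proof.* Assume a bait remains. In a round $t\le K$, fewer than $kt$ rival picks have been made, so one of $G_1,\dots,G_{kt}$ is untouched. By Lemma 5(a), $\Phi(h)\ge0.9V_{kt}>\theta_t$. No remaining bait is worth more than $\theta_t$.

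Now let $h$ be spoiled and in round $K+1$, so that the only bait is $s_{K+1}$.

If $X=1$, exactly $n$ rival picks have been made. If some group is untouched, then $\Phi(h)\ge0.9V_n>\theta_{K+1}$. Otherwise the picks consist of one item from each group. Since $h$ is spoiled, $\sum_jw_jx_j\ge c+1$. Lemma 5(b) then gives $\Phi(h)\ge c+k>\theta_{K+1}$.

If $X\ne1$, we only need $\Phi(h)>0$. Fewer than $n+k$ rival picks have been made, so some group is untouched or some tail item remains. In the first case, apply Lemma 5(a). In the second, the value of that tail item occurs only once in the sequence, so its block is not constant. ∎

**Lemma 7.** *If $h$ is on time and spoiled, then $D$ receives all remaining baits in equilibrium. Consequently $U_X(h)=\sigma_X(h)$ for every rival $X$.*

*Proof.* The second statement follows from the first by Lemma 4. We prove the first by backward induction. It is trivial if no bait remains, so assume one does.

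Suppose $D$ moves. Taking the bait of smallest index leads to an on-time spoiled history. By induction and Lemma 3, he then gets all remaining baits and no pool item. Only such bundles maximize his utility, so he gets all remaining baits in equilibrium.

Suppose a rival $X$ moves. Every move leads to an on-time spoiled history, from which he receives exactly his share, by induction. By (2), taking the best pool item gives him $\sigma_X(h)$. Taking a bait gives him $\sigma_X(h)-\Phi(h)$ plus his utility for the bait, which is smaller by Lemma 6. So he takes no bait, and induction applies. ∎

Call a history *regular* if it is on time and not spoiled, at most $n$ rival picks have been made, and each pick $j$ made so far came from $G_j$. The empty history is regular. Define
$$B_X=\sum_{j=1}^n(V_j+w_j)+\sum_{j\text{ owned by }X}V_j+(k+1-X).$$

**Lemma 8.** *From any regular history, equilibrium play stays regular until agent 1's turn in round $K+1$, when he takes $s_{K+1}$. If $x$ is the resulting packing, the utilities over the whole game are*
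$$B_1+c+\tfrac12-S(x)\quad\text{for agent 1},\qquad B_X+1+\sum_{j\text{ owned by }X}w_jx_j\quad\text{for }2\le X\le k.\tag{3}$$

*Proof.* We use backward induction over regular histories $h$. There are three cases.

**Case 1: agent 1 moves in round $K+1$.** By Lemma 5(b), $\Phi(h)\le c+k-1<\theta_{K+1}$. By (2) and Lemma 4, taking $s_{K+1}$ gives him more than $\sigma_1(h)$.

After any other move he never gets this bait: either another rival takes it, or $D$ gets it by Lemma 3. By (2) and Lemma 4, such a move gives him at most $\sigma_1(h)$. So he takes the bait.

By Lemma 2, the rivals then take each block in the order $2,\dots,k,1$. Each $X\ge2$ gets a high item from every group and the tail item of value $k+2-X$. Agent 1 gets value $V_j+w_j(1-x_j)$ from each $G_j$ and the tail item of value 1. Adding the first $n$ picks and the bait gives (3).

**Case 2: $D$ moves in a round $t\le K$.** Suppose his equilibrium move is not $s_t$, and let $h'$ be the next history. By Lemma 3, he has not touched the pool and he receives $s_t$ later. By Lemma 4,
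$$U_1(h')\le\sigma_1(h')+\sum_{t'>t}\theta_{t'}.$$
But agent 1 moves at $h'$ and can take $s_t$. Hence
$$U_1(h')\ge\sigma_1(h')-\Phi(h')+\theta_t.$$
Combine these bounds with Lemma 5(b) and (1), both for $i=kt$:
$$\tfrac12V_{kt}=\theta_t\le\Phi(h')+\sum_{t'>t}\theta_{t'}<\tfrac1{10}V_{kt}.$$
This is a contradiction. So $D$ takes $s_t$, and the next history is regular.

**Case 3: a rival $X$ makes pick $i\le n$, in round $t$.** Note that $t\le K$ and $i\le kt$. Call a move *regular* if it leads to a regular history. Taking the low item of $G_i$ is always regular. We show that, counting utility from $h$ onward, regular moves give $X$ more than $\sigma_X(h)$ and all other moves give at most $\sigma_X(h)$.

*Regular moves.* We first compute the share, which deals out the remaining pool cyclically starting with $X$.

- Each of $G_1,\dots,G_{i-1}$ is one block, and $X$ is dealt its first item, which is high.
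- Each $G_j$ with $j\ge i$ has $k+1$ items, so its first item is dealt to the owner of $j$. Every rival is dealt one high item of $G_j$, and the owner is also dealt the low item.
- The tail starts with agent 1, because $n+1\equiv1\pmod k$.

Therefore
$$(\text{utility $X$ has collected before }h)+\sigma_X(h)=B_X+\sum_{j<i,\ j\text{ owned by }X}w_jx_j.\tag{4}$$
After a regular move, induction gives the total utility (3) for some feasible $x$ extending the earlier choices. For $X\ge2$, this exceeds (4) by at least 1. For $X=1$, it exceeds (4) by at least $c+\frac12-\sum_jw_jx_j\ge\frac12$.

*Moves that spoil the history.* By Lemma 7, $X$ receives exactly his share after such a move. So the move gives him $\sigma_X(h)$ minus its loss, plus his utility for the item if it is a bait. By (2) and Lemma 6, this is at most $\sigma_X(h)$.

*All other moves.* A move that is neither regular nor spoiling takes an item from a group after $G_i$. The low item of $G_i$ is entry $ik+1$, and all later entries are less than $0.1V_i$. By (2), the loss is at least $0.9V_i$. By (1), the remaining baits together are worth less than $0.6V_{kt}\le0.6V_i$ to agent 1. By Lemma 4, the move gives $X$ less than $\sigma_X(h)$.

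So $X$ makes a regular move, and induction applies. ∎

### Proof of Theorem 1

**Hardness.** At pick $i$ of a regular history, the regular moves realize exactly the legal values of $x_i$ in the packing game. By (3), agent 1 chooses among them to minimize the final score, and agent 2 chooses to maximize it. The other rivals own only zero weights. Backward induction over regular histories therefore shows that the equilibrium score is $\mathrm{val}$.

Thus in *every* SPE, agent 2's base utility is $B_2+1+\mathrm{val}$. His true utility exceeds this by at most $\frac14$. It is at least $\tau=B_2+W+2$ if and only if $\mathrm{val}>W$. Lemma 1 gives hardness under both restrictions in the theorem.

**Membership.** By the one-deviation principle, a play from $h$ is the outcome of an SPE of the subgame at $h$ exactly when the following holds. For each history on the play and each alternative move there, some SPE outcome following that move gives the mover no more than the play does.

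This condition can be tested recursively by enumerating plays. The recursion has depth at most $m$ and uses polynomial space per level. Enumerating all plays from the root then decides the problem in polynomial space. ∎

**Remark.** Even finding one equilibrium pick at a given history is PSPACE-hard, under Turing reductions. At a regular history, a pick prescribed by any SPE keeps the history regular and is optimal in the packing game. Repeated calls therefore reveal $\mathrm{val}$.

## 6. The factor one half is optimal

We now prove Theorem 2. There is one *manipulator*, and all other agents are sincere. Since they are deterministic, choosing a ranking to report is equivalent to choosing a sequence of picks.

We use the following standard consequence of the PCP theorem and parallel repetition [1, 10]; see [4] for the regular form.

> **Label Cover.** For every $\delta>0$ there are finite alphabets $\Sigma,\Gamma$ for which the following problem is NP-hard. The input is a biregular bipartite graph $(U,V,E)$ with maps $\pi_e:\Sigma\to\Gamma$. A labelling $\lambda$ satisfies $e=uv$ if $\pi_e(\lambda(u))=\lambda(v)$. Distinguish instances in which some labelling satisfies all edges from those in which none satisfies more than a $\delta$ fraction.

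As in [2], an item taken by the manipulator sends a signal through the sincere agents. The soundness analysis is the usual list-decoding argument, as in [4].

### Construction

Assume without loss of generality that $\varepsilon<\frac12$. Put $\gamma=\varepsilon/4$, $r=\lceil4/\varepsilon\rceil$ and $\delta=\varepsilon\gamma^4/(4r^2)$.

A *test* $T$ is a vertex $v\in V$ together with an ordered $r$-tuple of edges at $v$, with repetitions allowed. Each of its $r$ positions is a *slot*. A slot $s$ belongs to the $U$-endpoint of its edge and inherits that edge's map, written $\pi_s$. By biregularity, every $u\in U$ has the same number $d$ of slots, which we number $1,\dots,d$. Let $L=d|U|$ be the total number of slots, so there are $L/r$ tests.

The manipulator has utility 1 for two kinds of items:

- $d$ *prizes* for each pair $(u,a)\in U\times\Sigma$;
- $L$ *reserve* items.

She has utility 0 for the other items, which are the outputs in the table below. The table describes the sincere agents, whom we call *routers*. In it, $a\in\Sigma$, $b\in\Gamma$ and $1\le j\le r$.

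| layer | router | inputs | outputs, in order |
|---|---|---|---|
| 1 | $(u,a)$ | the prizes of $(u,a)$ | $A(s,a)$ for the slots $s$ of $u$ |
| 2 | $(s,b)$ | $A(s,a)$ for all $a$ with $\pi_s(a)=b$ | $B(s,b)$ |
| 3 | $(T,b)$ | $B(s,b)$ for the slots $s$ of $T$ | $C(T,b,1),\dots,C(T,b,r)$ |
| 4 | $(T,j)$ | $C(T,b,j)$ for all $b$ | the *sink* $F(T,j)$ |

A router ranks its inputs first, then its outputs in order, then the reserve, and then everything else. It has as many consecutive turns as it has inputs.

The manipulator first picks $L$ times. Then the routers pick, layer by layer. Finally the manipulator picks $L$ more times. Every item except the $L$ sinks and the $L$ reserve items is an input of exactly one router, so the numbers of items and turns agree.

### The manipulator's utility

Suppose her first $L$ picks include $y$ prizes and $z$ reserve items. Consider the run of the routers in which only these $y+z$ items have been removed, and let $f$ be the number of sinks taken in that run.

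Each router takes all its remaining inputs, plus one output or reserve item for each missing input. So, between routers, the following sum stays equal to $y$: the number of missing inputs of routers yet to move, plus the number of sinks and reserve items taken by routers. Since $y\le L-z$, the reserve always suffices. At the end all prizes are gone, and the routers have taken $y-f$ reserve items.

Removing additional items at the start can only enlarge the set of items gone after each router turn. Indeed, if $R\subseteq R'$, an agent's favourite item outside $R$ either lies in $R'$ or is also its favourite outside $R'$. The manipulator's utility is therefore at most
$$y+z+\bigl(L-z-(y-f)\bigr)=L+f,\tag{5}$$
with equality if $y+z=L$.

Call a label $a$ *active* at the $j$-th slot of $u$ if she took at least $j$ prizes of $(u,a)$. Let $n_{T,b}$ be the number of slots $s$ of $T$ that have an active label $a$ with $\pi_s(a)=b$. In the run above:

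- layer 1 takes $A(s,a)$ exactly when $a$ is active at $s$;
- layer 2 takes $B(s,b)$ exactly when some label active at $s$ maps to $b$;
- layer 3 takes $C(T,b,j)$ exactly when $j\le n_{T,b}$;
- layer 4 takes $F(T,j)$ exactly when $j\le\max_bn_{T,b}$.

Thus
$$f=\sum_T\max_bn_{T,b}.\tag{6}$$

### Completeness

Suppose $\lambda$ satisfies all edges. The manipulator takes all prizes of $(u,\lambda(u))$ for every $u$. Then $n_{T,\lambda(v)}=r$ for every test $T$ at $v$. So $f=L$, and her utility is $2L$.

### Soundness

Suppose no labelling satisfies more than a $\delta$ fraction of the edges. Let $\Lambda(u)$ be the set of labels $a$ for which she took more than $\gamma d$ prizes of $(u,a)$. Then $\sum_u|\Lambda(u)|\le|U|/\gamma$. Call $u$ *heavy* if $|\Lambda(u)|>\gamma^{-2}$. At most $\gamma|U|$ vertices are heavy.

Call a slot *bad* if its number is at most $\gamma d$ or it belongs to a heavy vertex. There are at most $2\gamma L$ bad slots. At any other slot of $u$, every active label lies in $\Lambda(u)$.

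Say that edges $e=uv$ and $e'=u'v$ *agree* if neither $u$ nor $u'$ is heavy and $\pi_e(\Lambda(u))\cap\pi_{e'}(\Lambda(u'))\ne\emptyset$. Let $\alpha$ be the probability that two independent uniform edges at a uniform $v$ agree.

Label each $u$ by a uniform element of $\Lambda(u)$. Independently, label each $v$ by choosing a uniform edge $e'=u'v$ and projecting a uniform element of $\Lambda(u')$. Use an arbitrary label whenever a list is empty. This satisfies an expected fraction at least $\alpha\gamma^4$ of the edges. Hence $\alpha\le\delta/\gamma^4$.

So at most an $r^2\delta/\gamma^4$ fraction of the tests have two distinct slots whose edges agree. Each such test contributes at most $r$ to (6). Every other test contributes at most 1 plus its number of bad slots. Therefore
$$f\le L\left(\frac{r^2\delta}{\gamma^4}+\frac1r+2\gamma\right)\le\varepsilon L.$$
By (5), the optimum is at most $(1+\varepsilon)L$.

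A $(\frac12+\varepsilon)$-approximation earns at least $(1+2\varepsilon)L$ in the satisfiable case, so it distinguishes the two cases. This remains true after adding positive perturbations of total less than $\varepsilon$ to make the utilities distinct. Theorem 2 follows. ∎

**Remark on binary utilities.** The conference version of [2] states a polynomial-time algorithm for manipulation with binary utilities. Theorem 2 is incompatible with that statement for an unbounded number of agents, unless P = NP. Here is a direct check from 3SAT [11] that does not use Label Cover.

Take a formula with $q$ variables and $d-1$ clauses. Give each literal a router with $d$ prizes and $d$ outputs, the first output for its variable and one for each clause. Let $z$ be one further valuable item. The turns are as follows.

1. The manipulator picks $qd$ times, and then the literal routers move.
2. For each variable, an agent with one turn ranks the two outputs for that variable first, then $z$.
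3. For each clause, an agent with one turn ranks that clause's outputs for the negations of its literals first, then $z$.
4. The manipulator takes the rest.

She gets $qd+1$ valuable items exactly when her first picks are all prizes and $z$ survives. Survival in step 2 forces her to take all the prizes of exactly one literal per variable. Survival in step 3 then says that these literals satisfy the formula.

## 7. What remains open

The reduction for Theorem 1 uses utilities of polynomial bit length but exponential magnitude. It does not settle the case of a fixed number of agents with Borda or polynomially bounded utilities. Theorem 2 uses a picking sequence that is not round-robin, and we have not determined the best approximation factor for round-robin itself.
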